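\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\frH}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{\bf The exact range of weights for parabolic stochastic PDEs on non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear parabolic SPDEs with random coefficients and gradient noise on a bounded domain in $\bR^d$ that admits the Hardy inequality. K.-H.~Kim proved unique solvability in the weighted Sobolev spaces $\frH^{\gamma+2}_{p,\theta}$, $p\ge2$, for $\theta$ in an unspecified neighbourhood of $d-2+p$. Under the same assumptions we find all admissible $\theta$. They form an open interval whose endpoints are decay exponents of a diffusion killed at the boundary. If the diffusion matrix is non-random and independent of time, the right endpoint does not depend on the gradient noise. As applications we obtain the sharp range for equations with gradient noise on convex and $C^1$ domains, and explicit ranges on Lipschitz domains and simply connected planar domains.

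\medskip\noindent{\it Keywords:} Hardy inequality, stochastic partial differential equation, weighted Sobolev space, survival probability.

\noindent{\it AMS subject classifications:} 60H15, 35R60.
\end{abstract}

\section{Introduction}

Let $\cO\subset\bR^d$ be a bounded domain and $\rho(x)=\operatorname{dist}(x,\cO^c)$. Our standing geometric assumption is the Hardy inequality
\begin{equation}\label{hardy}
\int_\cO\rho^{-2}v^2\,dx\le C\int_\cO|v_x|^2\,dx,\qquad v\in C_0^\infty(\cO).
\end{equation}
Lipschitz domains and simply connected planar domains satisfy it \cite{An}.

Let $w^1,w^2,\dots$ be independent Wiener processes relative to a complete filtration $\{\cF_t\}$ on $(\Omega,\cF,P)$. We study the equation
\begin{equation}\label{spde}
du=(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f)\,dt+(\sigma^{ik}u_{x^i}+\mu^ku+g^k)\,dw^k_t,\qquad u(0)=u_0,
\end{equation}
in spaces where $\E\int_0^T\!\int_\cO|u/\rho|^p\rho^{\theta-d}\,dx\,dt<\infty$. A smaller $\theta$ means faster decay at the boundary, and a larger $\theta$ allows more singular data. The question is which $\theta$ make the problem well posed.

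On a half space and on $C^1$ domains, Krylov and Lototsky \cite{KL} and Kim \cite{K04} proved well-posedness for
\begin{equation}\label{old}
d-1+p-\frac{p}{1+(p-1)\alpha}<\theta<d-1+p,
\end{equation}
where $\alpha\in[0,1)$ measures the gradient noise:
\begin{equation}\label{alpha}
\tfrac12|\sigma^i\xi^i|^2_{\ell_2}\le\alpha\,a^{ij}\xi^i\xi^j,\qquad\xi\in\bR^d.
\end{equation}
Gradient noise does slow down the boundary decay \cite{Kr03,Ge}. For the homogeneous equation with constant coefficients on a half line, Ledger \cite{Le} found the sharp weighted $L_2$ regularity by means of Brownian motion in a wedge. Equations without gradient noise on polygons and cones are treated in \cite{CKL,KLS}.

Assuming only \eqref{hardy}, Kim \cite[Theorem 2.12]{K} proved well-posedness for $|\theta-(d-2+p)|<\beta_0$, with an unspecified $\beta_0>0$. For the deterministic Poisson and heat equations, Seo \cite{S1,S2} used superharmonic functions to obtain explicit sufficient ranges under various geometric conditions. The stochastic heat equation is left for future work in \cite{S1}.

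We determine the whole range of $\theta$ for every domain and every equation covered by \cite[Theorem 2.12]{K} (Theorem \ref{main}). When the leading coefficients are non-random and independent of time, both endpoints are given by moments of survival probabilities (Theorem \ref{auto}). We then replace \eqref{old} by the sharp range, on convex domains as well as $C^1$ domains (Theorem \ref{flat}). We also treat Lipschitz domains and simply connected planar domains (Theorem \ref{rough}). The last application uses the recent preprint \cite{OA} on Brennan's conjecture; nothing else here depends on it.

From \cite{K} we take solvability at $\theta=d-2+p$, conjugation by powers of the distance, and the combination of It\^o's formula with \eqref{hardy}. The representation by characteristics is classical, and an auxiliary equation that removes $g$ appears in another form in \cite{Ge}. The main new steps are the estimates between distant boundary layers in Lemma \ref{layers} and the decoupling argument of Section \ref{secauto}.

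Throughout, $p\in[2,\infty)$, $p'=p/(p-1)$, $T<\infty$ and $\theta_0=d-2+p$. We write $\|\cdot\|$ for the norm of $L_p(\Omega\times(0,T)\times\cO)$ and $|\cdot|_q$ for that of $L_q(\cO)$. The constants $N,c>0$ may change from line to line. Results of \cite{K} are numbered as in its arXiv version.

\section{Main results}

We use the spaces of \cite{K}. Fix a smooth function $\psi\asymp\rho$ on $\cO$ with $|D^m\psi|\le N(m)\rho^{1-m}$. Fix also a nonnegative $\zeta\in C_0^\infty(0,\infty)$ that is positive on $[e^{-1},e]$. With $H^\gamma_p$ the Bessel potential space, set
\[
\|u\|^p_{H^\gamma_{p,\theta}}=\sum_{n\in\mathbb Z}e^{n\theta}\big\|(\zeta(e^{-n}\psi)u)(e^n\cdot)\big\|^p_{H^\gamma_p}.
\]
For $\gamma=0,1,\dots$ this is equivalent to $\sum_{m\le\gamma}\int_\cO|\rho^mD^mu|^p\rho^{\theta-d}dx$. Let $\bH^\gamma_{p,\theta}$ consist of the predictable elements of $L_p(\Omega\times(0,T);H^\gamma_{p,\theta})$. The space $\cX^\gamma_\theta$ of data $(f,g,u_0)$ has the norm
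\[
\|\psi f\|_{\bH^\gamma_{p,\theta}}+\|g\|_{\bH^{\gamma+1}_{p,\theta}(\ell_2)}+\|\psi^{2/p-1}u_0\|_{L_p(\Omega,\cF_0;H^{\gamma+2-2/p}_{p,\theta})}.
\]
The space $\frH^{\gamma+2}_{p,\theta}$ consists of those $u\in\psi\bH^{\gamma+2}_{p,\theta}$ for which $du=\mathbb Du\,dt+\mathbb S^ku\,dw^k_t$ in the sense of distributions, with $(\mathbb Du,\mathbb Su,u(0))\in\cX^\gamma_\theta$. Its norm is $\|\psi^{-1}u\|_{\bH^{\gamma+2}_{p,\theta}}$ plus the norm of this triple.

Let $|\cdot|^{(0)}_s$ be the interior H\"older norm in which a derivative or H\"older quotient of order $m\le s$ carries the factor $\rho^m$. Put $s_+=s$ if $s$ is an integer, and fix some $s_+>s$ otherwise. The following is Assumption 2.10 of \cite{K}. We impose it throughout, for a given $\gamma\ge0$. It then also holds for $\gamma=0$.

\begin{assumption}\label{ass}
(i) The coefficients are predictable and $a$ is symmetric. The coefficients $a,\sigma$ are uniformly continuous in $x$, uniformly in $(\omega,t)$.

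(ii) The eigenvalues of $\bar a^{ij}=a^{ij}-\frac12(\sigma^i,\sigma^j)_{\ell_2}$ lie in $[\delta_0,K]$, where $\delta_0>0$.

(iii) $|a|^{(0)}_{\gamma_+}+|\psi b|^{(0)}_{\gamma_+}+|\psi^2c|^{(0)}_{\gamma_+}+|\sigma|^{(0)}_{(\gamma+1)_+}+|\psi\mu|^{(0)}_{(\gamma+1)_+}\le K$. If $\gamma=0$, the last two norms are taken of some order greater than $1$.

(iv) $\rho|b|+\rho^2|c|+\rho|\mu|_{\ell_2}\to0$ as $\rho\to0$, uniformly in $(\omega,t)$.
\end{assumption}

Define
\[
\cL u=\big(\mathbb Du-a^{ij}u_{x^ix^j}-b^iu_{x^i}-cu,\ \mathbb Su-\sigma^iu_{x^i}-\mu u,\ u(0)\big).
\]
We call $\theta$ \emph{$\gamma$-admissible} if $\cL:\frH^{\gamma+2}_{p,\theta}\to\cX^\gamma_\theta$ is an isomorphism. This means that \eqref{spde} has a unique solution in $\frH^{\gamma+2}_{p,\theta}$ for all data in $\cX^\gamma_\theta$, and that
\[
\|u\|_{\frH^{\gamma+2}_{p,\theta}}\le N\|(f,g,u_0)\|_{\cX^\gamma_\theta}.
\]

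For $z\in\partial\cO$, let $\cL^z$ be the operator with coefficients $a(t,z),\sigma(t,z)$ and no lower order terms. Take a $d$-dimensional Wiener process $\hat w$ on an auxiliary space with probability $\hat P$ and expectation $\hat\E$. Put
\[
M_t=\int_0^t\sigma^{\cdot k}(s,z)\,dw^k_s,\qquad \hat M_t=\int_0^t\sqrt{2\bar a(s,z)}\,d\hat w_s,\qquad Z=M+\hat M.
\]
For $s\le t$ define the random operator
\begin{equation}\label{P}
P_{s,t}\xi(x)=\hat\E\big[\xi(X_s);\ X_v\in\cO\text{ for all }v\in[s,t]\big],\qquad X_v=x+Z_t-Z_v.
\end{equation}
We suppress its dependence on $z$. Thus $P_{s,t}1$ is a survival probability conditional on the noise.

\begin{defn}\label{exps}
Let $F\ge0$ be a function of $z\in\partial\cO$, $y\in\bR^d$, $R>0$ and $\eps\in(0,1]$. Its \emph{order} $\ord F$ is the supremum of all $b$ for which there is an $N$ with
\[
\lim_{\eta\downarrow0}\ \sup\{F(z,y,R,\eps):R+|y-z|\le\eta\}\le N\eps^b\qquad\text{for all }\eps\in(0,1].
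\]
Let $E=\{x\in\cO\cap B_R(y):\rho(x)\le\eps R\}$. We set $\lambda=\ord A$ and $\lambda^*=\ord A^*$, where
\begin{align*}
A&=R^{-d-2}\sup_t\operatorname*{ess\,sup}_\omega\ \E\Big[\int_{t+R^2}^{t+2R^2}1_{s\le T}\int_E(P_{t,s}1)^p\,dx\,ds\ \Big|\ \cF_t\Big],\\
A^*&=R^{-(d+2)(p-1)}\sup_{t,f}\ \E\Big(\int_t^{t+R^2}|P_{s,t+2R^2}f(s)|_1\,ds\Big)^p.
\end{align*}
The last supremum is over $0\le t\le T-2R^2$ and predictable $f\ge0$ that vanish outside $(t,t+R^2]\times E$ and satisfy $\|f\|\le1$.
\end{defn}

Both $A$ and $A^*$ are bounded and increase with $\eps$. The first measures how much of a constant initial state remains near the boundary. The second measures how much of the mass injected near the boundary survives.

\begin{thm}\label{main}
Let \eqref{hardy} and Assumption \ref{ass} hold. The interval
\[
\mathcal I=(d+p-\lambda,\ d-p+\lambda^*)
\]
contains $d-2+p$, and every $\theta\in\mathcal I$ is $\gamma$-admissible. Conversely, every $0$-admissible $\theta$ belongs to $\mathcal I$.
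\end{thm}

In particular, the unweighted value $\theta=d$ is $0$-admissible if and only if $\lambda>p$. In \cite[Theorem 2.15]{K} this value was obtained for $p$ close to $2$.

Suppose next that $a(t,z)=a(z)$ is independent of $(\omega,t)$ for $z\in\partial\cO$. Let $S_t$ be the Dirichlet heat semigroup in $\cO$ of the constant coefficient operator $a^{ij}(z)D_iD_j$. Put
\[
\lambda_0(q)=\ord\Big(R^{-d}\int_E(S_{R^2}1)^q\,dx\Big),\qquad q\ge1.
\]

\begin{thm}\label{auto}
Let $a$ be independent of $(\omega,t)$ on $\partial\cO$.

(i) For every $\sigma$ allowed by Assumption \ref{ass}, $\lambda^*=(p-1)\lambda_0(p')$.

(ii) If $\sigma$ is also independent of $(\omega,t)$ on $\partial\cO$, then $\lambda=\ord\big(R^{-d}\int_E\E(P_{0,R^2}1)^p\,dx\big)$. In particular, if $\sigma=0$ on $\partial\cO$, then
\[
\mathcal I=\big(d+p-\lambda_0(p),\ d-p+(p-1)\lambda_0(p')\big).
\]
\end{thm}

For independent one-dimensional Wiener processes $W,\hat W$ and $\alpha\in[0,1)$, let
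\[
H(x)=P\big(x+\sqrt\alpha\,W_t+\sqrt{1-\alpha}\,\hat W_t>0\text{ for all }t\le1\ \big|\ W\big).
\]
Let $\kappa_\alpha(q)$ be the supremum of all $b$ such that $\E H(x)^q=O(x^b)$ as $x\downarrow0$. Note that $\kappa_0(q)=q$.

\begin{thm}\label{flat}
Let $\cO$ be convex or of class $C^1$, and let \eqref{alpha} hold on $\partial\cO$. Then
\[
\mathcal I\supset\big(d-1+p-\kappa_\alpha(p),\ d-1+p\big).
\]
On every such domain, equality holds for $a^{ij}=\delta^{ij}$ and $\sigma^{ik}=\sqrt{2\alpha}\,\delta^{ik}$.
\end{thm}

\begin{remark}
As in \cite{Le}, $\E H(x)^2$ is the survival probability of planar Brownian motion in a wedge of angle $\arccos(-\alpha)$. In a wedge of angle $\vartheta$, the probability of surviving up to time $1$ is of order $|x|^{\pi/\vartheta}$ as $x\to0$ nontangentially \cite{BS}. So for $p=2$ the sharp range is
\[
d+1-\frac{\pi}{\arccos(-\alpha)}<\theta<d+1.
\]
This is strictly larger than \eqref{old} for every $\alpha\in(0,1)$. We have no closed formula for $\kappa_\alpha(p)$ for general $p$.
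\end{remark}

\begin{thm}\label{rough}
Let $d\ge2$ and $a^{ij}=\delta^{ij}$ on $\partial\cO$.

(i) If $\cO$ is Lipschitz, then $\sup\mathcal I=d-1+p$. If also $\sigma=0$ on $\partial\cO$, then $\inf\mathcal I\le d-3+p$, with strict inequality for $p>2$.

(ii) If $d=2$ and $\cO$ is simply connected, then $\sup\mathcal I\ge p+\frac23$. If also $\sigma=0$ on $\partial\cO$, then $\inf\mathcal I\le\max(\frac{p+2}3,\frac p2)$, and for a disc slit along a radius $\inf\mathcal I\ge\frac p2$.
\end{thm}

By (i), the stochastic heat equation admits $\theta=d$ on every Lipschitz domain for $2\le p\le3$, in agreement with the elliptic theory of Jerison and Kenig \cite{JK}. By (ii), it admits $\theta=d=2$ on all bounded simply connected planar domains exactly when $p<4$. The obstruction for $p>4$ is Krylov's example in \cite{K}. We do not claim that the bounds $p+\frac23$ and $\frac{p+2}3$ are optimal. For comparison, the deterministic range in \cite{S1,S2} under an exterior segment condition is $\frac{p+1}2<\theta<p+\frac12$.

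\section{A priori estimate}

Write $\frH_\theta=\frH^2_{p,\theta}$, $\cX_\theta=\cX^0_\theta$, $\nu=(\theta-d)/p$ and $\nu_0=1-2/p$. Put $[u]=|u|+\rho|u_x|+\rho^2|u_{xx}|$. Then
\[
\|\psi^{-1}u\|_{\bH^2_{p,\theta}}\asymp\|\rho^{\nu-1}[u]\|,\qquad\|(f,0,0)\|_{\cX_\theta}\asymp\|\rho^{\nu+1}f\|.
\]
The spaces increase with $\theta$, and multiplication by $\psi^\beta$ maps those with index $\theta+p\beta$ isomorphically onto those with index $\theta$. We also use the multiplier and interpolation inequalities of \cite[Lemmas 2.1, 2.2]{K}, the density of processes that are smooth and compactly supported in $x$ \cite[Theorem 2.8]{K}, and the following results.
\begin{itemize}
\item[(K1)] \cite[Theorem 2.12]{K} The value $\theta_0$ is $\gamma$-admissible. For $\cL^z$, the norm of the inverse is bounded uniformly in $z$.
\item[(K2)] \cite[Lemma 3.2]{K} For all real $\gamma,\theta$: if $u\in\frH^{\gamma+1}_{p,\theta}$ and $\cL^zu\in\cX^\gamma_\theta$, then $u\in\frH^{\gamma+2}_{p,\theta}$.
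\item[(K3)] \cite[Theorem 2.9]{K} $\|u\|^p_{\bH^1_{p,\theta}(t)}\le N\int_0^t\|u\|^p_{\frH_\theta(s)}ds$, where the argument indicates the time horizon.
\end{itemize}
The estimates of this section also hold with any $t\le T$ as time horizon, with constants independent of $t$. For (K1) this follows by extending the data by zero.

Assumption \ref{ass} and interpolation of H\"older norms on the balls $B_{\rho(x)/2}(x)$ give
\begin{equation}\label{small}
\sup_{\cO\cap B_\eta(z)}\big(|a-a(z)|+|\sigma-\sigma(z)|+\rho|\sigma_x|+\rho|b|+\rho^2|c|+\rho|\mu|+\rho^2|\mu_x|\big)\to0
\end{equation}
as $\eta\to0$, uniformly in $\omega,t$ and $z\in\partial\cO$. Our aim is the estimate
\begin{equation}\label{apriori}
\|\rho^{\nu-1}u\|\le N\|\cL u\|_{\cX_\theta}\qquad\text{for all }u\in\frH_\theta\text{ with }u(0)=0.
\end{equation}

\begin{lemma}\label{soft}
(i) For every $\theta$ and $u\in\frH^{\gamma+2}_{p,\theta}$,
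\begin{equation}\label{interior}
\|u\|_{\frH^{\gamma+2}_{p,\theta}}\le N\big(\|\cL u\|_{\cX^\gamma_\theta}+\|\rho^{\nu-1}u\|\big).
\end{equation}
The same holds for $\cL^z$, uniformly in $z$.

(ii) The $0$-admissible values form an open set. For some $\beta_1\in(0,1]$, the operators $\cL^z$ have uniformly bounded inverses at $\theta_0+p\beta_1$.

(iii) If \eqref{apriori} holds at every point of the closed segment joining $\theta_0$ to $\theta_1$, then $\theta_1$ is $\gamma$-admissible.
\end{lemma}

\begin{proof}
The operator $\cL$ at $\theta=\theta_0+p\beta$ is equivalent to $\psi^\beta\cL\psi^{-\beta}$ at $\theta_0$. By the product rule,
\[
\psi^\beta\cL\psi^{-\beta}=\cL+\beta\mathcal B_1+\beta^2\mathcal B_2,\qquad\|\mathcal B_iv\|_{\cX^\gamma_{\theta_0}}\le N\|\psi^{-1}v\|_{\bH^{\gamma+1}_{p,\theta_0}}.
\]
Applying (K1) to $\psi^\beta u$ and interpolating gives (i). The family is norm continuous in $\beta$, which gives (ii).

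In (iii), we remove the condition $u(0)=0$ from \eqref{apriori} by subtracting $\psi^{-\beta}\cL^{-1}(0,0,\psi^\beta u(0))$ from $u$, with the inverse taken at $\theta_0$. By (i), each operator along the segment is then bounded below. The bound is uniform, by continuity and compactness. The method of continuity and (K1) finish the proof.
\end{proof}

To dispose of $g$ we add a large potential. For $L\ge0$ put $\cL^z_Lv=\cL^zv+(L\psi^{-2}v,0,0)$.

\begin{lemma}\label{kill}
For $(f,g,0)\in\cX_{\theta_0}$ there is a unique $v\in\frH_{\theta_0}$ with $\cL_L^zv=(f,g,0)$. Suppose that $\phi>0$ is smooth and bounded, that $\rho|\phi_x|+\rho^2|\phi_{xx}|\le N_0\phi$, and that $L\ge L_0(N_0)$. Then
\begin{equation}\label{weighted}
\E\iint|v|^p\rho^{-2}\phi\,dx\,dt\le N\,\E\iint\big(|\rho^2f|^p+|\rho g|^p_{\ell_2}\big)\rho^{-2}\phi\,dx\,dt,
\end{equation}
with $N$ independent of $z$ and $\phi$.
\end{lemma}

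\begin{proof}
Apply It\^o's formula to $\int|v|^p\phi\,dx$, first for smooth compactly supported processes and then by density. Use the identity
\[
p|v|^{p-2}v\,a^{ij}v_{x^ix^j}=a^{ij}(|v|^p)_{x^ix^j}-p(p-1)|v|^{p-2}a^{ij}v_{x^i}v_{x^j},
\]
and absorb the term containing $(\sigma^iv_{x^i},g)_{\ell_2}$ by parabolicity. This yields
\begin{multline}\label{energy}
\E\iint\big(\delta_0|v|^{p-2}|v_x|^2\phi+pL\psi^{-2}|v|^p\phi-|v|^pa^{ij}\phi_{x^ix^j}\big)\\
\le N\,\E\iint\big(|v|^{p-1}|\rho^2f|+|v|^{p-2}|\rho g|^2_{\ell_2}\big)\rho^{-2}\phi.
\end{multline}
For large $L$, Young's inequality gives \eqref{weighted}. For $\phi=1$ we get \eqref{weighted} for every $L\ge0$ by applying \eqref{hardy} to $|v|^{p/2}$. Together with \eqref{interior}, this is an a priori estimate at $\theta_0$ that is uniform for bounded $L$. Solvability follows from (K1) by the method of continuity in $L$.
\end{proof}

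The next lemma reduces \eqref{apriori} to frozen equations on the sets
\[
\Pi(z,R,m)=\{x\in\cO\cap B_R(z):\rho(x)\ge R/m\}.
\]

\begin{lemma}\label{local}
Suppose there is an $N$ with the following property. For each $m\ge1$ there is $R_0>0$ such that, for every time horizon $t\le T$,
\begin{equation}\label{box}
\|\rho^{\nu-1}u\|\le N\|\cL^zu\|_{\cX_\theta}
\end{equation}
whenever $z\in\partial\cO$, $R\le R_0$, and $u\in\frH_\theta$ vanishes at time $0$ and outside $\Pi(z,R,m)$. Then \eqref{apriori} holds.
\end{lemma}

\begin{proof}
Take $0\le\chi\in C_0^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot+k)=1$, and let $\tau\in(0,1)$. For $k\in\mathbb Z$ and $i\in\mathbb Z^d$ put
\[
\zeta_{k,i}(x)=\chi(\tau\log\psi(x)+k)\prod_{j=1}^d\chi(x^j/r_k+i_j),\qquad r_k=\tau^{-1}e^{(1-k)/\tau}.
\]
This is a partition of unity on $\cO$ with overlap at most $2^{d+1}$, and
\[
\rho|D\zeta_{k,i}|+\rho^2|D^2\zeta_{k,i}|\le N\tau.
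\]
Each $\zeta=\zeta_{k,i}$ is supported in some $\Pi(z,Nr_k,m)$, where $m$ depends on $\tau$ but not on $k,i$.

For $k\ge k_0$, with $k_0$ large, apply \eqref{box} to $\zeta u$, writing
\[
\cL^z(\zeta u)=\zeta\cL u+\zeta(\cL^z-\cL)u+(\cL^z\zeta-\zeta\cL^z)u.
\]
Sum the $p$th powers and use \eqref{small}. The functions with $k<k_0$ are supported in a fixed compact subset of $\cO$, so we obtain
\[
\|\rho^{\nu-1}u\|\le N\|\cL u\|_{\cX_\theta}+N(\tau+o(1))\|\rho^{\nu-1}[u]\|+N(\tau,k_0)\|\rho^\nu u\|.
\]
Here $o(1)\to0$ as $k_0\to\infty$, and the first two constants do not depend on $\tau$ or $k_0$. Choose $\tau$ small and then $k_0$ large. By \eqref{interior},
\[
\|u\|_{\frH_\theta(t)}\le N\|\cL u\|_{\cX_\theta}+N\|u\|_{\bH^0_{p,\theta}(t)},\qquad t\le T.
\]
Now use (K3) and Gronwall's inequality.
\end{proof}

We turn to the operators \eqref{P}. For fixed $\omega$, the process $\hat M$ has independent Gaussian increments, with covariance at least $2\delta_0$ per unit time. Hence, for $s\le v\le t$ and $1\le q_1\le q_2\le\infty$,
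\begin{equation}\label{smooth}
P_{s,t}=P_{v,t}P_{s,v},\qquad|P_{s,t}\xi|_{q_2}\le N(t-s)^{-\frac d2(\frac1{q_1}-\frac1{q_2})}|\xi|_{q_1},
\end{equation}
with $N=1$ if $q_1=q_2$. Put $\cG f(t)=\int_0^tP_{s,t}f(s)\,ds$.

\begin{lemma}\label{rep}
(i) At $\theta_0$ we have $(\cL^z)^{-1}(f,0,0)=\cG f$. In particular,
\begin{equation}\label{G0}
\|\rho^{-2/p}\cG f\|\le N\|\rho^{2-2/p}f\|.
\end{equation}

(ii) Let $V=r^{-2}1_{\rho>r}$, and define $P^V_{s,t}$ by inserting the factor $\exp(-\int_s^tV(X_v)dv)$ in \eqref{P}. For $1<q<\infty$ there is $c>0$, independent of $\omega,z,r$, such that
\[
|P^V_{s,t}\xi|_q\le e^{-c(t-s)/r^2}|\xi|_q.
\]
\end{lemma}

\begin{proof}
Choose smooth functions $0\le V_n\le n^4$ on $\bR^d$, equal to $n^4$ on $\{\rho\le2/n\}$ and to $0$ on $\{\rho\ge3/n\}$. Multiply $v\in W^1_2(\bR^d)$ by a cutoff that rises from $0$ to $1$ on $\{1/n\le\rho\le2/n\}$, and apply \eqref{hardy}. This gives
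\begin{equation}\label{penal}
\int_{\bR^d}(\rho\vee n^{-1})^{-2}v^2\,dx\le N\int_{\bR^d}(|v_x|^2+V_nv^2)\,dx.
\end{equation}
Define $P^n_{s,t}$ by replacing the survival condition in \eqref{P} with the factor $\exp(-\int_s^tV_n(X_v)dv)$. The paths are $\frac13$-H\"older continuous, so a path that meets $\cO^c$ spends time at least of order $n^{-3}$ in $\{\rho\le2/n\}$. Thus the factor converges to the indicator of survival.

Let $f$ be bounded and vanish near $\partial\cO$, and put $u_n(t)=\int_0^tP^n_{s,t}f(s)ds$. Then $u_n\to\cG f$ pointwise and boundedly. By the Feynman--Kac formula, for fixed $\omega$ the function $\tilde u(t,x)=u_n(t,x-M_t)$ solves
\[
\tilde u_t=\bar a^{ij}\tilde u_{x^ix^j}-V_n(x-M_t)\tilde u+f(t,x-M_t)\quad\text{in }\bR^d.
\]
Multiply by $|\tilde u|^{p-2}\tilde u$, integrate, and apply \eqref{penal} to $|u_n|^{p/2}$. H\"older's inequality and Fatou's lemma give \eqref{G0} for this $f$.

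By the It\^o--Wentzell formula for distributions \cite{Kr11},
\[
du_n=(a^{ij}D_iD_ju_n-V_nu_n+f)\,dt+\sigma^{ik}D_iu_n\,dw^k_t.
\]
On any compact subset of $\cO$ we have $V_n=0$ for large $n$. Passing to the limit, we get $\cG f\in\frH^0_{p,\theta_0}$ and $\cL^z\cG f=(f,0,0)$. Two applications of (K2) give $\cG f\in\frH_{\theta_0}$. Monotone convergence extends (i) to all $f$.

For (ii), use the $L_2$ energy identity for the homogeneous equation with potential $V_n+V$. For large $n$ we have $(\rho\vee n^{-1})^{-2}+V\ge r^{-2}$, so \eqref{penal} gives the case $q=2$. Then interpolate with the contraction bounds in $L_1$ and $L_\infty$.
\end{proof}

In what follows, $\delta\in(0,1)$ is an auxiliary parameter. We write $X\lesssim Y$ if $X\le N\eps^{-N_1\delta}Y$, where $N,N_1$ do not depend on $\eps,z,y,R$, and $N_1$ does not depend on $\delta$. We write $O(\eps^\infty)$ for a quantity bounded, with the same uniformity, by $N(b,\delta)\eps^b$ for every $b$.

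Given a length $\ell$ and times with $0\le t-s\le10\ell^2$, put
\[
Z^*=\sup_{s\le v\le t}|Z_v-Z_s|,\qquad\pi_{s,t}=\hat P(Z^*>\ell\eps^{-\delta}).
\]
Split $P_{s,t}=P'_{s,t}+P''_{s,t}$ according to whether $Z^*\le\ell\eps^{-\delta}$ or not. Then $P'$ moves supports by at most $\ell\eps^{-\delta}$. The exponential martingale inequality gives $\E[\hat P(Z^*>x\ell)|\cF_s]\le Ne^{-cx^2}$. Hence
\begin{equation}\label{tail1}
P''_{s,t}1\le\pi_{s,t},\qquad|P''_{s,t}\xi|_1\le\pi_{s,t}|\xi|_1,\qquad\E[\pi_{s,t}^p|\cF_s]=O(\eps^\infty).
\end{equation}
For $\cF_s$-measurable $\xi$, $R\ge\ell$ and fixed $m\in\bR$ we also have
\begin{equation}\label{tail2}
\E\int(1+\rho/R)^m|P''_{s,t}\xi|^p\,dx\le O(\eps^\infty)\,\E\int(1+\rho/R)^m|\xi|^p\,dx.
\end{equation}
To see this, apply Jensen's inequality to $\hat\E$ and translate $x$ by $Z_t-Z_s$. The translation changes the weight by a factor of at most $(1+Z^*/R)^{|m|}$.

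\begin{lemma}\label{layers}
Let $b<\lambda$ and $b^*<\lambda^*$. There is an $N$ such that for every $\eps\in(0,1]$ the following holds for all sufficiently small $\eta$. If $z\in\partial\cO$, $R\le\eta$ and $D_r=\{x\in\cO\cap B_\eta(z):r/2<\rho(x)\le r\}$, then
\[
\|1_{D_{\eps R}}\cG(1_{D_R}f)\|\le N\eps^{b/p}R^2\|f\|,\qquad\|1_{D_R}\cG(1_{D_{\eps R}}f)\|\le N\eps^{b^*/p}R^2\|f\|.
\]
\end{lemma}

\begin{proof}
Since $b,b^*$ can be increased slightly and $\delta$ is arbitrary, it suffices to prove the estimates with $\lesssim$. We may assume that $f\ge0$ and, by \eqref{G0}, that $\eps$ is small. Put $r=\eps R$ and $\ell=R\eps^\delta/4>r$. Then $P'$ moves supports by at most $R/4<\operatorname{dist}(D_r,D_R)$.

Tile $\bR^d$ by cubes $Q$ of side $R$. Only cubes within distance $R$ of $D_r$ will occur, so $\rho\le NR$ on $3Q$. Each $3Q$ is covered by $\lesssim1$ balls of radius $\ell$. If $\eta$ is small, then $A\lesssim\eps^b$ and $A^*\lesssim\eps^{b^*}$ for these balls and the ratio $r/\ell$. Integrands below are taken to be zero at negative times.

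\textbf{Step 1.} Let $f$ vanish outside $D_R$, and let $u=\cG f$. By \eqref{G0},
\begin{equation}\label{uR}
\|(1+\rho/R)^{-2/p}u\|\le NR^2\|f\|.
\end{equation}
By \eqref{smooth} and positivity,
\[
u(s)\le\ell^{-2}\int_{s-3\ell^2}^{s-2\ell^2}P_{t,s}u(t)\,dt+\int_{s-3\ell^2}^sP_{v,s}f(v)\,dv.
\]
On $D_r$ we have $P'_{v,s}f(v)=0$. By \eqref{tail2} and \eqref{uR}, the last integral and the $P''$ part of the first one therefore contribute $O(\eps^\infty)R^2\|f\|$ to $\|1_{D_r}u\|$. On a cube $Q$,
\[
P'_{t,s}u(t)\le P_{t+\ell^2,s}P_{t,t+\ell^2}(1_{3Q}u(t))\le N\ell^{-d/p}|1_{3Q}u(t)|_p\,P_{t+\ell^2,s}1.
\]
By Jensen's inequality, the $p$th power of the remaining contribution is at most
\[
N\ell^{-d-2}\sum_Q\int_0^T\E\Big[|1_{3Q}u(t)|_p^p\int_{t+2\ell^2}^{t+3\ell^2}1_{s\le T}\int_{Q\cap D_r}(P_{t+\ell^2,s}1)^p\,dx\,ds\Big]dt.
\]
Condition on $\cF_{t+\ell^2}$ and use the bound for $A$. The result is $\lesssim\eps^b\|1_{\rho\le NR}u\|^p$, and \eqref{uR} gives the first estimate.

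\textbf{Step 2.} Let $f$ vanish outside $D_r$. With $t_i=i\ell^2$, define the delayed source
\[
\tilde f(t)=\ell^{-2}\int_{t_i}^{t_{i+1}}P_{v,t}f(v)\,dv,\qquad t\in(t_{i+3},t_{i+4}].
\]
By \eqref{smooth},
\[
\cG f(s)\le\cG\tilde f(s)+\int_{s-4\ell^2}^sP_{v,s}f(v)\,dv.
\]
On $D_R$ the last term again contributes $O(\eps^\infty)R^2\|f\|$. By \eqref{G0},
\[
\|1_{D_R}\cG\tilde f\|\le NR^2\|(1+\rho/R)^{2-2/p}\tilde f\|.
\]
By \eqref{tail2}, the $P''$ part of $\tilde f$ contributes $O(\eps^\infty)\|f\|$ to the last norm. The $P'$ part, which we call $\tilde f'$, is supported in $\{\rho\le R\}$. For $t\in(t_{i+3},t_{i+4}]$, \eqref{smooth} gives
\[
|1_Q\tilde f'(t)|_p\le N\ell^{-2-d/p'}Y_{i,Q},\qquad Y_{i,Q}=\int_{t_i}^{t_{i+1}}|P_{v,t_{i+2}}(1_{3Q}f(v))|_1\,dv.
\]
The bound for $A^*$ gives
\[
\E Y_{i,Q}^p\lesssim\eps^{b^*}\ell^{(d+2)(p-1)}\|1_{(t_i,t_{i+1}]\times3Q}f\|^p.
\]
Integrate in $t$ and sum over $i$ and $Q$. The powers of $\ell$ cancel, and $\|\tilde f'\|^p\lesssim\eps^{b^*}\|f\|^p$.
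\end{proof}

\begin{thm}\label{ap}
Estimate \eqref{apriori} holds for every $\theta\in\mathcal I$.
\end{thm}

\begin{proof}
We verify \eqref{box}. Let $u$ be as there and put $\Pi=\Pi(z,R,m)$. Let $v$ solve $\cL^z_Lv=\cL^zu$. We take $L$ so large that Lemma \ref{kill} applies to the weights
\[
(\psi+\iota)^{\theta-\theta_0}\qquad\text{and}\qquad\frac R{\psi+\iota}+\Big(1+\frac{|x-z|^2}{R^2}\Big)^{1/2}.
\]
Since $\rho(x)\le|x-z|$, one value of $L$ serves for all $\iota>0$, $R$ and $z$. We then let $\iota\downarrow0$ in \eqref{weighted}.

Put $F=L\psi^{-2}v$. Lemma \ref{rep} gives $u=v+\cG F$, and the first weight gives
\[
\|\rho^{\nu-1}v\|+\|\rho^{\nu+1}F\|\le N\|\cL^zu\|_{\cX_\theta}.
\]
For $m'\ge m$ let $\Pi'=\{x\in\cO\cap B_{m'R}(z):\rho(x)\ge R/m'\}$. At $\iota=0$, the second weight is at most $Nm$ on $\Pi$ and at least $cm'$ outside $\Pi'$. Together with \eqref{G0}, this gives
\[
\|1_\Pi\rho^{\nu-1}\cG(1_{\cO\setminus\Pi'}F)\|\le N(m)R^{\nu-\nu_0}\|1_{\cO\setminus\Pi'}\rho^{\nu_0-1}v\|\le N(m)(m')^{-1/p}\|\cL^zu\|_{\cX_\theta}.
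\]
Fix $m'=m'(m)$ so that the last coefficient is at most $1$.

Choose $b<\lambda$ and $b^*<\lambda^*$ with $d+p-b<\theta<d-p+b^*$. Split $\Pi'$ into the layers $\Pi_j=\Pi'\cap\{2^{-j-1}<\rho\le2^{-j}\}$. The ratios of their scales belong to a finite set that depends only on $m'$. So for $R\le R_0(m)$, Lemma \ref{layers} gives
\[
\|1_{\Pi_j}\rho^{\nu-1}\cG(1_{\Pi_k}F)\|\le N2^{-c|j-k|}\|1_{\Pi_k}\rho^{\nu+1}F\|.
\]
Here $pc=\min(\theta-d-p+b,\ d-p+b^*-\theta)>0$, and $N$ is independent of $m$. Young's inequality for sequences yields $\|1_\Pi\rho^{\nu-1}\cG(1_{\Pi'}F)\|\le N\|\rho^{\nu+1}F\|$. This proves \eqref{box}, and Lemma \ref{local} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We show that every $0$-admissible $\theta$ lies in $\mathcal I$. It then follows from (K1) that $\theta_0\in\mathcal I$, and Theorem \ref{ap} and Lemma \ref{soft}(iii) give the rest.

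Let $\theta$ be $0$-admissible, and let $\mathcal Rf=\cL^{-1}(f,0,0)$ with the inverse taken at $\theta_0$. The spaces are nested, so the inverses at $\theta$ and $\theta_0$ agree on common data. For such data, $\|\rho^{\nu-1}\mathcal Rf\|\le N\|\rho^{\nu+1}f\|$.

\textbf{Step 1.} We transfer this estimate to $\cG$. Let $f$ vanish outside $B_\eta(z)$, where $\eta<1$, and put $u=\cG f$. Take a standard cutoff $\zeta$ that equals $1$ on $B_{\sqrt\eta}(z)$ and is supported in $B_{2\sqrt\eta}(z)$. Then $\rho|\zeta_x|+\rho^2|\zeta_{xx}|\le N(\rho/\sqrt\eta)^{\beta_1}$. By Lemma \ref{soft}(ii),
\[
\|\cL^z(\zeta u)-(f,0,0)\|_{\cX_{\theta_0}}\le N\eta^{-\beta_1/2}\|\rho^{\nu_0+\beta_1-1}[u]\|\le N\eta^{\beta_1/2}\|\rho^{\nu_0+1}f\|.
\]
By \eqref{small} and (K1) it follows that
\[
\|\rho^{\nu_0-1}(\zeta u-\mathcal Rf)\|\le o(1)\|\rho^{\nu_0+1}f\|\qquad\text{as }\eta\to0,
\]
uniformly in $z$ and $f$.

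Let $E$ be as in Definition \ref{exps}; we may assume it is nonempty. Put
\[
U=\cO\cap B_{3R\eps^{-\delta}}(y),\qquad U'=U\cap\{\rho>R\eps^\delta\},\qquad V=(R\eps^\delta)^{-2}1_{\rho>R\eps^\delta}.
\]
On $U'$ we have $R\eps^\delta<\rho\le5R\eps^{-\delta}$. Hence, for fixed $\eps$ and sufficiently small $R+|y-z|$,
\begin{align}
\|1_E\cG(1_{U'}f)\|&\lesssim\eps^{1-\nu}R^2\|f\|\qquad\text{if }\theta\le\theta_0,\label{nec1}\\
\|1_{U'}\cG(1_Ef)\|&\lesssim\eps^{1+\nu}R^2\|f\|\qquad\text{if }\theta\ge\theta_0.\label{nec2}
\end{align}
In the next two steps we use \eqref{tail1} with $\ell=R$.

\textbf{Step 2.} Let $s\in[t+R^2,t+2R^2]$. A path with an endpoint in $E$ and with $Z^*\le R\eps^{-\delta}$ stays in $B_{3R\eps^{-\delta}}(y)$. Apply the inequality $1\le e^{-x}+x$ with $x=\int_t^sV(X_v)dv$. On $E$ this gives
\begin{equation}\label{visit}
P_{t,s}1\le\pi_{t,s}+P^V_{t,s}1_U+\int_t^sP_{v,s}(V1_U)\,dv.
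\end{equation}
By \eqref{tail1} and Lemma \ref{rep}(ii), the first two terms contribute $O(\eps^\infty)$ to $A$.

Suppose $\theta\le\theta_0$. For $\Gamma\in\cF_t$, apply \eqref{nec1} to $f=1_\Gamma1_{(t,t+2R^2]}V1_U$. Since $R^{2p}\|f\|^p\lesssim R^{d+2}P(\Gamma)$, we get $A\lesssim\eps^{p(1-\nu)}$. As $\delta$ is arbitrary, $\lambda\ge d+p-\theta$.

\textbf{Step 3.} Suppose $\theta\ge\theta_0$. Let $t,f$ be as in the definition of $A^*$, and put $u=\cG f$, $t_1=t+R^2$ and $t_2=t+2R^2$. The same elementary inequality, applied on $[t_1,t_2]$, gives
\[
|u(t_2)|_1\le\int_t^{t_1}\pi_{s,t_2}|f(s)|_1\,ds+|1_UP^V_{t_1,t_2}u(t_1)|_1+\int_{t_1}^{t_2}|V1_Uu(v)|_1\,dv.
\]
The first two terms have $L_p(\Omega)$ norm $O(\eps^\infty)R^{(d+2)/p'}$. This follows from \eqref{tail1}, Lemma \ref{rep}(ii) and the bound $\E|u(t_1)|_p^p\le R^{2(p-1)}$. By H\"older's inequality and \eqref{nec2}, the third term has norm $\lesssim\eps^{1+\nu}R^{(d+2)/p'}$. So $A^*\lesssim\eps^{p(1+\nu)}$, and $\lambda^*\ge\theta-d+p$.

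The $0$-admissible values form an open set, so the conclusions of Steps 2 and 3 hold with strict inequality. Applied to $\theta_0$, they give $\theta_0\in\mathcal I$. Applied to $\theta$, the relevant one then gives $\theta\in\mathcal I$. \qed

\section{Proof of Theorem \ref{auto}}\label{secauto}

By covering and monotonicity, the orders in Theorem \ref{auto} do not change if the time $R^2$ is replaced by $2R^2$. In the situation of (ii), $P_{t,s}$ is independent of $\cF_t$ and has the law of $P_{0,s-t}$. Since $\E(P_{0,s}1)^p$ decreases in $s$, this proves the formula for $\lambda$. It remains to prove (i).

\textbf{Step 1.} By L\'evy's theorem, $Z$ is a Wiener process with covariance $2a(z)$ under $P\otimes\hat P$. So the adjoint of $P_{s,t}$ satisfies
\begin{equation}\label{mean}
\E[P^*_{s,t}1\,|\,\cF_s]=S_{t-s}1.
\end{equation}
In the definition of $A^*$, take $f$ proportional to $1_E(S_{2R^2}1)^{p'-1}$ on $(t,t+R^2]$. Jensen's inequality gives
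\[
A^*\ge\Big(R^{-d}\int_E(S_{2R^2}1)^{p'}dx\Big)^{p-1}.
\]
If $\sigma=0$, H\"older's inequality gives the reverse bound with $S_{R^2}$ in place of $S_{2R^2}$. Thus $\lambda^*\le\Lambda:=(p-1)\lambda_0(p')$, with equality if $\sigma=0$.

We shall need two facts:
\begin{equation}\label{facts}
\lambda_0(1)\ge2,\qquad\Lambda\le2p.
\end{equation}
Both come from Theorem \ref{main} for the equation with the given $a$ and with $\sigma,b,c,\mu$ equal to zero. Since $\theta_0\in\mathcal I$ for every $p\ge2$, we have $\lambda_0(q)>2$ for $1<q\le2$. H\"older's inequality gives $\lambda_0(1)\ge\lambda_0(q)/q$, which proves the first fact.

For the second, $u(t,x)=t$ belongs to $\frH_{d+p}$ and satisfies $\cL u=(1,0,0)\in\cX_{\theta_0}$. It does not belong to $\frH_{\theta_0}$, because $\int_\cO\rho^{-2}dx=\infty$. So uniqueness fails at $\theta=d+p$, and $d-p+\Lambda\le d+p$.

\textbf{Step 2.} We reduce to noise with independent increments. Choose $\alpha<1$ with $\bar a\ge(1-\alpha)a$. Without changing its law for fixed $\omega$, we can write $\hat M=\hat M'+\hat M''$, where
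\[
d\hat M'=\sqrt{2\bar a-2(1-\alpha)a}\,d\hat w',\qquad d\hat M''=\sqrt{2(1-\alpha)a}\,d\hat w'',
\]
and $\hat w',\hat w''$ are independent. Adjoin $\hat w'$ to the filtration, and average only over $\hat w''$ in \eqref{P}. By Jensen's inequality this can only increase $A^*$.

Now $M+\hat M'$ is a Wiener process with covariance $2\alpha a(z)$. So $P_{s,t}$ is a function of its increments on $[s,t]$ and is independent of $\cF_s$. Properties \eqref{smooth}, \eqref{tail1} and \eqref{mean} persist. We work with this model from now on, and prove
\begin{equation}\label{boot}
0\le b\le\bar b<\Lambda,\quad\ord A^*\ge b\qquad\Longrightarrow\qquad\ord A^*\ge b':=\frac{(p-1)b+\bar b}p.
\end{equation}
Iterating from $b=0$ gives $\ord A^*\ge\bar b$ for every $\bar b<\Lambda$, which proves (i).

\textbf{Step 3.} By monotonicity we may take $\eps=2^{-n}$, $n\ge1$. Fix $t,f$ as in the definition of $A^*$. After a time shift and a parabolic dilation, $t=0$ and $R=1$. For fixed $\eps$, only finitely many ratios of scales occur below. So the bounds supplied by $\ord A^*$ and $\lambda_0$ all apply once the original $R+|y-z|$ is small.

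For an interval $I\subset(0,1]$, put $X_I=\int_I|P_{s,2}f(s)|_1ds$ and $f_I=1_If$. We must estimate $\E X_{(0,1]}^p$.

For $\ell=2^{-i}$, $1\le i\le n$, divide $(0,1]$ into intervals $I=(t_I,t_I+\ell^2]$. Write $I\prec J$ if $I,J$ have the same length $\ell^2$ and $2\ell^2\le t_J-t_I\le7\ell^2$. Two times $v<s$ either lie in equal or adjacent intervals of the finest level, or satisfy $v\in I$, $s\in J$ for some $I\prec J$. To see this, take the coarsest level at which their intervals are neither equal nor adjacent. Hence $X_{(0,s]}$ is bounded by a sum of at most $6n+2$ terms $X_I$. The identity $X_{(0,1]}^p=p\int_0^1X_{(0,s]}^{p-1}\,dX_{(0,s]}$ now yields
\begin{equation}\label{pairs}
X_{(0,1]}^p\le Nn^{p-2}\Big(\sum_{I\prec J}X_I^{p-1}X_J+\sum_{|J|=\eps^2}X_J^p\Big).
\end{equation}

\textbf{Step 4.} Fix $J$ of length $\ell^2$, and let $t^*=t_J+3\ell^2\le3/2$. Let $Q$ run over the grid cubes of side $\ell$ that meet $E$, and let $Q^+$ be the closed $\ell\eps^{-\delta}$-neighbourhood of $Q$. For $I\prec J$ or $I=J$, put
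\[
Y_{I,Q}=\int_I|P_{s,t_I+2\ell^2}(1_Qf(s))|_1\,ds,\qquad h_Q=\int_{Q^+}P^*_{t^*,2}1\,dx,\qquad\tilde X_I=\ell^{-d}\sum_QY_{I,Q}h_Q.
\]
By \eqref{smooth}, $\cG(1_Qf_I)(t^*)\le N\ell^{-d}Y_{I,Q}$. The mass of this function outside $Q^+$ is controlled by \eqref{tail1}. Therefore
\begin{equation}\label{tilde}
X_I\le N\tilde X_I+e_I,\qquad\|e_I\|_{L_p(\Omega)}\le O(\eps^\infty)\|f_I\|.
\end{equation}

We have $h_Q\lesssim\ell^d$. The sets $Q^+$ have overlap $\lesssim1$ and lie in $B_{N\eps^{-\delta}}(y)\cap\{\rho\le N\ell\eps^{-\delta}\}$. By \eqref{mean} and the first fact in \eqref{facts},
\[
\E\sum_Qh_Q^p\lesssim\ell^{d(p-1)}\int_{\bigcup Q^+}S_{1/2}1\,dx\lesssim\ell^{d(p-1)+2}.
\]
There are at most $N\ell^{-d}$ cubes, and $p\ge2$. So for $c_Q\ge0$, H\"older's inequality gives
\[
\Big(\sum_Qc_Qh_Q\Big)^p\le N\ell^{-d(p-2)}\sum_Qc_Q^p\sum_Qh_Q^p.
\]
The $h_Q$ are independent of $\cF_{t^*}$. Hence, if the $c_Q$ are $\cF_{t^*}$-measurable,
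\begin{equation}\label{future}
\E\Big(\ell^{-d}\sum_Qc_Qh_Q\Big)^p\lesssim\ell^{2-d(p-1)}\sum_Q\E c_Q^p.
\end{equation}
The hypothesis in \eqref{boot} gives $\E Y_{I,Q}^p\lesssim(\eps/\ell)^b\ell^{(d+2)(p-1)}\|1_Qf_I\|^p$. By \eqref{future},
\begin{equation}\label{XI}
\E\tilde X_I^p\lesssim\ell^{2p}(\eps/\ell)^b\|f_I\|^p.
\end{equation}

\textbf{Step 5.} Let $I\prec J$. We claim that in $\E\tilde X_I^{p-1}\tilde X_J$ the random kernel of $Y_{J,Q}$ can be replaced by its mean. Indeed,
\[
Y_{J,Q}=\int_J\int_Qf(s)\,P^*_{s,t_J+2\ell^2}1\,dx\,ds.
\]
For $s\in J$, the function $f(s)$ and all the $Y_{I,Q'}$ are $\cF_s$-measurable. The kernel depends only on the increments of the noise on $[s,t^*]$, and the $h_{Q'}$ depend only on later increments. These three groups are independent. By \eqref{mean},
\[
\E\tilde X_I^{p-1}\tilde X_J\le\E\tilde X_I^{p-1}\bar X_J,\qquad\bar X_J=\ell^{-d}\sum_Qh_Q\int_J\int_Qf\,S_{\ell^2}1\,dx\,ds.
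\]
Since $\bar b<(p-1)\lambda_0(p')$, H\"older's inequality shows that the $p$th moment of the double integral is $\lesssim(\eps/\ell)^{\bar b}\ell^{(d+2)(p-1)}\|1_Qf_J\|^p$. So \eqref{future} gives
\[
\E\bar X_J^p\lesssim\ell^{2p}(\eps/\ell)^{\bar b}\|f_J\|^p.
\]
Combine this with \eqref{tilde} and \eqref{XI}. Since $b'\le2p$ by \eqref{facts}, we get
\[
\E X_I^{p-1}X_J\lesssim\ell^{2p}(\eps/\ell)^{b'}\|f_I\|^{p-1}\|f_J\|\le\eps^{b'}\big(\|f_I\|^p+\|f_J\|^p\big).
\]
For $|J|=\eps^2$, \eqref{tilde} and \eqref{XI} give $\E X_J^p\lesssim\eps^{2p}\|f_J\|^p$. Summing in \eqref{pairs}, we find $A^*\lesssim n^{p-1}\eps^{b'}$. As $\delta$ is arbitrary, \eqref{boot} follows. \qed

\section{Proofs of Theorems \ref{flat} and \ref{rough}}

We start with upper bounds that hold on every Lipschitz domain, and so on convex and $C^1$ domains. Choose $y=z$ to be a point where $\partial\cO$ has a tangent plane, and rotate so that the inward normal is the first basis vector. As $R\to0$, the sets $R^{-1}(\cO-z)$ eventually contain any given compact subset of $\{x^1>0\}$, and $R^{-1}\rho(z+Rx)\to x^1$ there. For $a^{ij}=\delta^{ij}$ and $\sigma^{ik}=\sqrt{2\alpha}\,\delta^{ik}$, scaling, time reversal and Fatou's lemma give
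\[
\liminf_{R\to0}R^{-d}\int_E\E(P_{0,R^2}1)^q\,dx\ge c\,\eps\,\E H(\eps/4)^q.
\]
Use this first with Theorem \ref{auto}(ii), and then with $\alpha=0$. For these coefficients we get
\begin{equation}\label{upper}
\lambda\le1+\kappa_\alpha(p),\qquad\lambda_0(q)\le1+q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{flat}]
The equality statement follows from the inclusion, \eqref{upper} and Theorem \ref{auto}(i), because $(p-1)(1+p')=2p-1$. We prove the inclusion.

\textbf{Step 1.} Let $\beta=\theta-\theta_0\in(0,1)$, and let $u$ be as in Lemma \ref{local}. If $\cO$ is convex, put $\varrho=\rho$. If $\cO$ is $C^1$, put $\varrho(x)=\mathbf n\cdot(x-z)$, where $\mathbf n$ is the inward normal at $z$. In both cases $\varrho$ is concave, $|\varrho_x|=1$ a.e., and $\frac12\le\varrho/\rho\le2$ on $\Pi(z,R,m)$ for $R\le R_0(m)$.

Near the support of $u$, the weight $\phi=\varrho^\beta$ therefore satisfies
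\[
-a^{ij}(t,z)\phi_{x^ix^j}\ge\beta(1-\beta)\delta_0\varrho^{\beta-2}
\]
in the sense of distributions. Apply \eqref{energy} with $L=0$ to mollifications of $\phi$. This gives \eqref{box}, with $N$ independent of $m$. By Lemmas \ref{local} and \ref{soft}(iii) and Theorem \ref{main}, $\sup\mathcal I\ge d-1+p$.

\textbf{Step 2.} We show that $\lambda\ge1+\kappa_\alpha(p)$. Fix $\eps$ and $x\in E$. Let $\mathbf n$ be the inward unit normal of a supporting or tangent plane at a boundary point nearest to $x$. For small $R$, uniformly in $x$,
\[
\{x'\in\cO:|x'-x|\le2R\eps^{-\delta}\}\subset\{x':\mathbf n\cdot(x'-x)>-2\eps R\}.
\]
So for $s\in[t+R^2,t+2R^2]$, with $\ell=R$ in \eqref{tail1},
\[
P_{t,s}1(x)\le\pi_{t,s}+\hat P\big(2\eps R+\mathbf n\cdot(Z_s-Z_v)>0\text{ for all }v\in[t,s]\big).
\]

Condition \eqref{alpha} says that $\bar a\ge(1-\alpha)a$. Split $\hat M$ as in Step 2 of Section \ref{secauto}, and average only over $\hat w''$. This can only increase the conditional $p$th moment of the last probability.

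Put $\Theta_v=2\int_t^va^{ij}(v',z)\mathbf n^i\mathbf n^j\,dv'$, so that $2\delta_0\le d\Theta_v/dv\le N$. The increment of $\mathbf n\cdot(M+\hat M')$ over $[t,v]$ has quadratic variation $\alpha\Theta_v$. It therefore equals $\sqrt\alpha\,W(\Theta_v)$ for a Wiener process $W$ independent of $\cF_t$, on an extension of the space if necessary. Conditionally on everything except $\hat w''$, the increments of $\mathbf n\cdot\hat M''$ have the law of $\sqrt{1-\alpha}\,\hat W(\Theta_v)$.

Write $\Xi=\sqrt\alpha\,W+\sqrt{1-\alpha}\,\hat W$. The probability in question is at most $\Psi(\Theta_s)$, where
\[
\Psi(\vartheta)=P\big(2\eps R+\Xi_\vartheta-\Xi_{\vartheta-v}>0\text{ for all }v\le2\delta_0R^2\ \big|\ W\big).
\]
For deterministic $\vartheta\ge2\delta_0R^2$, the variable $\Psi(\vartheta)$ has the law of $H(2\eps/\sqrt{2\delta_0})$. Changing variables, we get
\[
\E\Big[\int_{t+R^2}^{t+2R^2}1_{s\le T}\Psi(\Theta_s)^p\,ds\ \Big|\ \cF_t\Big]\le N\int_{2\delta_0R^2}^{NR^2}\E\Psi(\vartheta)^p\,d\vartheta\le NR^2\eps^b
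\]
for every $b<\kappa_\alpha(p)$. Since $|E|\le N\eps R^d$, it follows that $A\le N\eps^{1+b}$ for small $R$.
\end{proof}

For the last theorem we pass to the Green function $G$ of the Laplacian in $\cO$.

\begin{lemma}\label{green}
Let $a^{ij}=\delta^{ij}$ on $\partial\cO$, and let $q>1$. Suppose that, for some $\eps_0>0$,
\[
\int_{\{\rho\le\eps\rho(w)\}}\big(\rho(w)^{d-2}G(x,w)\big)^q\,dx\le N\eps^b\rho(w)^d\qquad\text{for all }w\in\cO,\ \eps\le\eps_0.
\]
Then $\lambda_0(q)\ge b$.
\end{lemma}

\begin{proof}
Use \eqref{visit} for the heat equation, with $U,U',V$ as in Section \ref{secmain}. On $E$,
\[
S_{R^2}1\le O(\eps^\infty)+P^V_{0,R^2}1_U+(R\eps^\delta)^{-2}\int_{U'}G(\cdot,w)\,dw.
\]
For $w\in U'$ we have $R\eps^\delta<\rho(w)\le5R\eps^{-\delta}$ and $E\subset\{\rho\le\eps^{1-\delta}\rho(w)\}$. Minkowski's inequality and Lemma \ref{rep}(ii) give $|1_ES_{R^2}1|_q\lesssim\eps^{b/q}R^{d/q}$.
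\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
(i) Let $k^w$ be the density of harmonic measure with pole $w$ with respect to surface measure. We use two classical estimates for bounded Lipschitz domains \cite{Da,Ke}:
\[
\int_{\partial\cO}(k^w)^2\le N\rho(w)^{1-d},\qquad G(x,w)\le N\rho(x)^{2-d}\int_{\partial\cO\cap B_{2\rho(x)}(x)}k^w\quad\text{if }\rho(x)\le\eps_0\rho(w).
\]
The Cauchy--Schwarz inequality and Fubini's theorem give
\[
\int_{\{\rho\le r\}}G(x,w)^2\,dx\le Nr^3\rho(w)^{1-d},\qquad r\le\eps_0\rho(w).
\]
By Lemma \ref{green}, $\lambda_0(2)\ge3$.

Since $|E|\le N\eps R^d$, H\"older's inequality gives $\lambda_0(q)\ge1+q$ for $q\le2$, and equality holds by \eqref{upper}. The boundary H\"older estimate $S_{R^2}1\le N(\rho/R)^c$ gives $\lambda_0(p)\ge3+c(p-2)$. Now apply Theorem \ref{auto}.

(ii) Let $\varphi$ map the unit disc conformally onto $\cO$, with $\varphi(0)=w$. The hypothesis of Lemma \ref{green} is scale invariant, so we may assume $|\varphi'(0)|=1$. Koebe's theorems give
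\[
\rho(\varphi(\xi))\asymp(1-|\xi|)|\varphi'(\xi)|,\qquad|\varphi'(\xi)|\ge(1-|\xi|)/8.
\]
The main theorem of \cite{OA} states that for every $\eta>0$ there is $N_\eta$, independent of $\varphi$, such that
\[
\int_0^{2\pi}|\varphi'(re^{it})|^{-2}\,dt\le N_\eta(1-r)^{-1-\eta},\qquad\tfrac12\le r<1.
\]
Use H\"older's inequality if $0<b\le2$, and the pointwise bound if $b>2$. It follows that the circular means of $|\varphi'|^{-b}$ are at most $N(1-r)^{-\max(b/2,\,b-1)-\eta}$.

For small $\eps$, the preimage of $\{\rho\le\eps\}$ lies in $\{|\xi|\ge\frac12\}$, where $G(\varphi(\xi),w)\le N(1-|\xi|)$. Inserting the factor $(\eps/\rho)^{2+b}$ and changing variables, we get
\[
\int_{\{\rho\le\eps\}}G(x,w)^q\,dx\le N\eps^{2+b}\int_{1/2\le|\xi|<1}(1-|\xi|)^{q-2-b}|\varphi'(\xi)|^{-b}\,d\xi.
\]
The last integral is bounded uniformly in $\varphi$ if $b+\max(b/2,b-1)<q-1$. Since $\rho(w)\asymp1$, Lemma \ref{green} gives
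\[
\lambda_0(q)\ge2+\min\big(\tfrac23(q-1),\tfrac q2\big).
\]
Theorem \ref{auto}, used with $q=p'$ and $q=p$, yields the two general bounds.

Finally, let $\cO$ be a disc centred at $0$ and slit along the positive real axis, and take $y=z=0$. In the left half plane, $\rho(x)=|x|$ near $0$. Rescale and apply Fatou's lemma, using the survival asymptotics \cite{BS} for the wedge of angle $2\pi$. This gives
\[
\liminf_{R\to0}R^{-2}\int_E(S_{R^2}1)^p\,dx\ge c\,\eps^{2+p/2}.
\]
Hence $\lambda_0(p)\le2+p/2$, and $\inf\mathcal I\ge p/2$.
\end{proof}

\end{document}
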